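\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathscr C}
\renewcommand{\d}{\mathrm d}
\newcommand{\capa}{\operatorname{cap}}

\title{The diameter of soft Boolean clusters throughout the subcritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the soft Boolean model, Poisson points with Pareto radii are joined by edges whose probability decays polynomially in the distance. Jahnel, L\"uchtrath and Ortgiese found the tail exponent of the Euclidean diameter of a typical cluster at small intensity, and conjectured that it persists up to the percolation threshold. We prove this in every dimension and for all parameters outside one curve, and we replace the exponent by an asymptotic equivalent with an explicit constant. The result covers degrees of infinite variance and the regime in which large annuli are crossed at every intensity. On the exceptional curve we obtain the same asymptotics below any intensity at which the tail has some polynomial decay.

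\smallskip\noindent\textbf{AMS-MSC 2020}: 60K35, 05C80
\end{abstract}

\section{Introduction}

In spatial random graphs with heavy-tailed degrees and long edges, subcritical clusters are finite but have polynomial tails. One expects that a large cluster is caused by a single exceptional edge or vertex, at every intensity below the critical one. This is the form that sharpness of the phase transition takes in such models. It is hard to prove because a vertex of large degree can be pivotal for many connections at once.

We study this question for the soft Boolean model of \cite{GGM}, whose subcritical phase was identified in \cite{GLM}. Jahnel, L\"uchtrath and Ortgiese \cite{JLO} determined the tail of the Euclidean diameter below an explicit small intensity, up to constants in one regime and up to logarithmic factors in the others. They conjectured that these bounds hold in the whole subcritical phase, and that the logarithm can be removed away from the boundary between the regimes. We prove the second conjecture, and the first outside a curve of parameters.

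For the classical Boolean model, Gou\'er\'e \cite{Gou} obtained tail bounds at intensities where large annuli are rarely crossed. These intensities fill the subcritical phase under a moment condition \cite{DRT}, and for all but countably many Pareto exponents \cite{DT}. The annulus method was extended to models with long edges in \cite{JJL}. For the product kernel, Jacob, Kerriou, Linker and M\"orters \cite{JKLM} used it to find the one-arm exponent below the annulus-crossing threshold. When long edges are abundant, that threshold is zero although a subcritical phase exists \cite{JJL}. The sharpness theorems for weighted random connection models in \cite{CK,CL} give exponential tails, and their assumptions exclude the present model.

Section~\ref{sec:results} contains the model, the results, the strategy of proof and a discussion of the remaining case. The proofs are in Section~\ref{sec:proofs}.

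\section{Setting and main results}\label{sec:results}

\subsection{Description of the model}

Let $d\ge1$, $\delta>1$, $\gamma\in(0,1)$ and $\beta>0$. Each point $x$ of a unit-intensity Poisson process on $\R^d$ carries an independent radius with $\P(R_x>r)=r^{-d/\gamma}$ for $r\ge1$. Given these, two points $x,y$ are joined independently with probability
\[
1\wedge\big(\beta(R_x\vee R_y)^d/|x-y|^d\big)^{\delta}.
\]
Add a vertex $o$ with an independent radius at the origin. Let $\C_\beta$ be its cluster, including $o$, and put $\mathscr N_\beta=\sharp\C_\beta$ and $\mathscr D_\beta=\sup\{|x|:x\in\C_\beta\}$. Let $\beta_c$ be the supremum of all $\beta$ for which $\C_\beta$ is almost surely finite. Throughout we assume
\[
1/\delta<1/\gamma-1 .
\]
Then $\beta_c>0$, whereas $\beta_c=0$ under the reverse strict inequality \cite{GLM}.

\subsection{Results on the Euclidean diameter}

The frequency of long edges is measured by
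\[
\zeta=\max\Big\{2-\delta,\;1-\frac{\delta-1}{\gamma\delta}\Big\}.
\]
Edges of length at least $r$ are abundant in a ball of radius $r$ if $\zeta>0$, and rare if $\zeta<0$. Write $\omega_d$ for the volume of the unit ball, and set
\[
c_\beta=\frac{\omega_d\beta^\delta}{\delta-1},\qquad
g(n)=\frac{n!\,\Gamma(1-1/\delta)}{\Gamma(n+1-1/\delta)},\qquad
\kappa_\beta=\omega_d\beta\,\E g(\mathscr N_\beta),\qquad
\psi(w)=\E\big[(w\vee R_o^d)^\delta\big].
\]

\begin{theorem}[Euclidean diameter]\label{thm:main}
Let $\zeta\ne0$ and $0<\beta<\beta_c$. As $r\to\infty$, the following hold, and the constants in them are finite.
\begin{enumerate}[(i)]
\item If $\delta<1/\gamma-1$, then
\[
\P(\mathscr D_\beta>r)\sim c_\beta\,\E\Big[\sum_{x\in\C_\beta}\psi(R_x^d)\Big]\,r^{-d(\delta-1)}.
\]
\item If $\delta=1/\gamma-1$, then
\[
\P(\mathscr D_\beta>r)\sim \frac{d(\delta^2-1)}{\delta}\,\kappa_\beta c_\beta\,r^{-d(\delta-1)}\log r .
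\]
\item If $\delta>1/\gamma-1$, then, with $\theta=(1/\gamma-1)/\delta$,
\[
\P(\mathscr D_\beta>r)\sim \frac{\Gamma(1-\theta)}{1-\gamma}\,\kappa_\beta c_\beta^{\theta}\,r^{-d(\delta-1)\theta}.
\]
\end{enumerate}
\end{theorem}

In (i), one edge leads from a typical cluster to distance $r$. In (iii), a vertex of radius about $r^{1-1/\delta}$ attaches to a typical cluster and supplies such an edge. In (ii), all radii up to this size contribute, so the logarithm in the upper bound of \cite{JLO} is really present there.

The next result has no restriction on $\zeta$.

\begin{theorem}[Polynomial decay suffices]\label{thm:poly}
Suppose that $\liminf_{r\to\infty}\log\P(\mathscr D_{\beta'}>r)/\log r<0$. Then the conclusions of Theorem~\ref{thm:main} hold for all $\beta<\beta'$. In particular, they hold for all parameters in the range of small intensities treated in \cite{JLO}.
\end{theorem}

\subsection{Formal construction}

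Put $a=1/\gamma$, so that $a>1+1/\delta$, and $\nu(\d w)=aw^{-a-1}\d w$ on $[1,\infty)$. A vertex is a pair $z=(x_z,w_z)$, where the \emph{weight} $w_z$ is the $d$-th power of the radius. We write $|y-z|=|x_y-x_z|$ and $\d z=\d x\,\nu(\d w)$. Let $G_\lambda$ be the graph on a Poisson process of intensity $\lambda\,\d z$ with edge probabilities
\[
p(y,z)=1\wedge\big((w_y\vee w_z)/|y-z|^d\big)^\delta .
\]
The model above is $G_\beta$ dilated by $\beta^{1/d}$. We therefore work with $G_\lambda$ and write $\lambda_c=\beta_c$. Given vertices are added to the graph whenever an event refers to them, and $y_w=(0,w)$. The ball of radius $r$ around $x$ is $B(x,r)$, and $B(r)=B(0,r)$. Constants $c,C$ and those implied by $\lesssim$ do not depend on weights or length scales.

We use Mecke's formula, the Harris inequality \cite{LP} and the BK inequality \cite[Theorem~2.1]{HHLM}. The last says that the probability for increasing events to occur on disjoint sets of Poisson vertices is at most the product of their probabilities. We also use the Markov property of cluster explorations \cite{HHLM}: given an explored cluster $S$, the other vertices form a Poisson process of intensity $\lambda f_S(z)\,\d z$ with independent edges, where $f_S(z)=\prod_{y\in S}(1-p(y,z))$. Two monotonicity properties follow from the form of $p$.
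\begin{description}
\item[(M1)] Connection probabilities increase with the weights of the endpoints. Dividing the weight of an endpoint by $K$ costs at most a factor $K^\delta$.
\item[(M2)] A lower bound on a connection probability at distance $R$ in $G_\lambda$ holds at all distances in $[(1-\varepsilon)R,R]$ at intensity $(1-\varepsilon)^{-d}\lambda$. This follows by contracting space, which also preserves upper bounds on the weights, edge lengths and extent of a path.
\end{description}

For a finite vertex set $S$ define
\[
\capa_t(S)=\int\big(1-f_S((x,t))\big)\d x,\qquad \Lambda_t(S)=\lambda\int_t^\infty\capa_w(S)\,\nu(\d w).
\]
Thus $\Lambda_t(S)$ is the mean number of neighbours of $S$ of weight at least $t$. Let $P_y$ be independent with $\P(P_y>u)=u^{-\delta}$ for $u\ge1$. Then $\capa_t(S)$ is the mean volume of $\bigcup_{y\in S}B(x_y,((t\vee w_y)P_y)^{1/d})$. Since $g(n)$ is the mean of the maximum of $n$ such variables,
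\begin{equation}\label{eq:caplim}
\capa_t(S)/t\to\omega_d\,g(\sharp S)\qquad(t\to\infty).
\end{equation}
The same representation and Vitali's covering lemma give, for $K\ge1$,
\begin{equation}\label{eq:vitali}
\capa_t\le\capa_{Kt}\le3^dK\capa_t,\qquad \Lambda_t\asymp t^{-a}\capa_t,\qquad K^{-a}\Lambda_t\lesssim\Lambda_{Kt}\lesssim K^{1-a}\Lambda_t .
\end{equation}

Let $\C_s(y)$ consist of $y$ and all vertices reached from $y$ using only vertices lighter than $s$. Let $\tau_s(y,z)$ be the probability that $y$ and $z$ are joined by a path whose interior vertices are lighter than $s$. For $q\in\{0,\delta\}$ put
\[
m_q(s)=\E\sum_{z\in\C_s(y_s)}w_z^q,\qquad Q(s)=\E\capa_s(\C_s(y_s)),\qquad F(w,t)=\E\big[1-e^{-\Lambda_t(\C_t(y_w))}\big].
\]
So $F(w,t)$ is the probability that $y_w$ is connected to another vertex of weight at least $t$. We add the intensity as an index when needed. By Mecke's formula and translation invariance, for $w\ge s$,
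\begin{equation}\label{eq:mt}
\E\sum_{z\in\C_s(y_w)}w_z^q=w^q+\lambda\int_1^s v^q\,\E\capa_w(\C_s(y_v))\,\nu(\d v).
\end{equation}
Finally, set
\[
A(s)=\sup_{w_y,w_z\ge s}\ \frac{\tau_s(y,z)\,|y-z|^{d\delta}}{w_y^\delta w_z+w_yw_z^\delta},
\]
and call $\lambda$ \emph{tame} if $\sup_sA_\lambda(s)<\infty$.

\subsection{Strategy of proof}

The lower bounds hold at every subcritical intensity. The upper bounds take four steps.
\begin{description}
\item[Step (A)] Splitting a path at its heaviest vertex gives the upper bounds at tame intensities, and a criterion for tameness at a single scale. This is a recursive form of the skeleton decomposition of \cite{GLM,JLO}.
\item[Step (B)] We reduce the criterion to $Q(s)\le s^a(\log s)^{-C}$ at a slightly larger intensity. The tools are Vanneuville's comparison argument \cite{Van}, used for the random connection model in \cite{Hig}, and a decomposition at pivotal vertices in the spirit of Menshikov \cite{Men}.
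\item[Step (C)] We show that any polynomial decay of $F(1,t)$ implies tameness at smaller intensities. A connection to a heavy vertex then has many pivotal vertices, so thinning destroys it.
\item[Step (D)] We show that if an intensity is not tame, every larger intensity percolates. For $\zeta>0$ we merge dense clusters, following ideas of Hutchcroft \cite{Hut}. For $\zeta<0$ we glue paths by sprinkling, as in \cite{BT}, inside a Grimmett--Marstrand exploration \cite{GM}.
\end{description}

\subsection{Further discussion}

We do not settle the conjecture of \cite{JLO} on the curve $\zeta=0$, that is, for $\delta=2$, $\gamma\le1/2$ and for $\delta>2$, $\gamma=1-1/\delta$. There, long edges are too rare to merge dense clusters and too frequent to be discarded, so both arguments of Step~(D) fail. Theorem~\ref{thm:poly} reduces this case to proving some polynomial decay along a sequence of radii.

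\section{Proofs}\label{sec:proofs}

Let $\C$ be the cluster of $o$ in $G_\lambda$, and $E_r$ the event that $\C$ leaves $B(r)$. Put
\[
\varpi=\varpi(r)=\lambda\int_{|x|>r}|x|^{-d\delta}\d x,\qquad \kappa=\lambda\omega_d\E g(\sharp\C),\qquad I(r)=\int t\,(1-e^{-\varpi t^\delta})\,\nu(\d t).
\]
We have $I(r)\sim\frac a{a-1}\Gamma(1-\theta)\varpi^\theta$ if $a<1+\delta$, and $I(r)\sim\frac a\delta\varpi\log(1/\varpi)$ if $a=1+\delta$. After dilation, the assertions of Theorem~\ref{thm:main} therefore read
\begin{equation}\label{eq:goal}
\P(E_r)\sim\varpi\,\E\sum_{z\in\C}\psi(w_z)\quad\text{if }a>1+\delta,\qquad \P(E_r)\sim\kappa I(r)\quad\text{if }a\le1+\delta .
\end{equation}

\subsection{Proof of the lower bounds}

Let $\lambda<\lambda_c$. If $a>1+\delta$, let $S$ be the cluster of $o$ in the graph restricted to $B(R)$. Given $S$, its number of neighbours outside $B(r)$ is Poisson with mean $(1+o(1))\varpi\sum_{z\in S}\psi(w_z)$. Apply Fatou's lemma and let $R\to\infty$.

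If $a\le1+\delta$, fix $L$ and a small $\alpha>0$, and condition on $S=\C_L(o)$ with $w_o<L$. The neighbours of $S$ with weight in $[r^{d\alpha},r^{d(1-\alpha)}]$ form a Poisson process of total mass $o(1)$. By \eqref{eq:caplim}, its mass at weight $t$ is $(1+o(1))\lambda\omega_dg(\sharp S)\,t\,\nu(\d t)$, and all but a fraction $o(1)$ of it lies in $B(\alpha r)$.

Suppose there is exactly one such neighbour, in $B(\alpha r)$ and of weight $t$. Count its neighbours outside $B(r)$ that are lighter than $r^{d\alpha}$ and not adjacent to $S$. This number is Poisson with mean at least $(1-o(1))\varpi((1+\alpha)r)t^\delta$. The chosen range of $t$ carries a fraction $1-O(\alpha)$ of $I(r)$. Apply Fatou's lemma, then let $L\to\infty$ and $\alpha\to0$. \qed

\subsection{Proof of the upper bounds}

\subsubsection{The heaviest vertex of a path}

\begin{lemma}\label{lem:crit}
For each $\lambda$ there is $c>0$ such that $\lambda$ is tame if $1\vee A(L)\le cL^{a\delta-1-\delta}$ for some $L$.
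\end{lemma}

\begin{proof}
Put $\bar A=1\vee A(L)$. We show by induction on $n$ that $A(t)\le2\bar A$ for all $t\ge L$ when only paths with at most $n$ edges are counted. The case $n=1$ is clear.

Let $w_y,w_z\ge t$. Paths with interior weights below $L$ contribute at most $\bar A$. Any other path has a heaviest interior vertex $u$, of weight $s\in[L,t)$. By induction, the part from $y$ to $u$ has probability at most $1\wedge(R_y/|y-u|^d)^\delta$, where $R_y=(4\bar As)^{1/\delta}w_y$, and likewise for $z$. The integral over $x_u$ of the product of these bounds is
\[
\lesssim\frac{R_y^\delta R_z+R_yR_z^\delta}{|y-z|^{d\delta}}\lesssim(\bar As)^{1+1/\delta}\,\frac{w_y^\delta w_z+w_yw_z^\delta}{|y-z|^{d\delta}} .
\]
By the BK inequality, these paths contribute at most $C\bar A^{1+1/\delta}L^{1+1/\delta-a}\le\bar A$. For $t<L$ we have $A(t)\le L^{1+\delta}A(L)$ by (M1).
\end{proof}

\begin{prop}\label{prop:upper}
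If $\lambda<\lambda_c$ is tame, then \eqref{eq:goal} holds with finite constants.
\end{prop}

\begin{proof}
Tameness gives, for $t\ge s$,
\begin{equation}\label{eq:int}
\int\tau_s(y_t,(x,s))\,\d x\lesssim ts^{1/\delta},\qquad \int_{|x|>r}\tau_s(y_t,(x,s))\,\d x\lesssim t^\delta s\,\varpi(r).
\end{equation}
Consider the locally bounded functions $X_1=m_0$ and
\[
X_2(t)=\sup_{r}\frac{\E\,\sharp(\C_t(y_t)\setminus B(r))}{\varpi(r)},\qquad X_3(t)=\sup_{r,\;t'\ge t}\frac{\E\capa_{t'}(\C_t(y_t)\setminus B(r))}{t'\varpi(r)} .
\]
Split a path from $y_t$ at its heaviest vertex other than $y_t$. For $X_2$ and $X_3$, distinguish whether this vertex lies outside $B(r/2)$. The BK inequality and \eqref{eq:int} give
\[
X_i(t)\lesssim b_i(t)+t\int_1^ts^{1/\delta}X_i(s)\,\nu(\d s),
\]
where $b_1=1$, $b_2=t^\delta\int_1^tsX_1(s)\nu(\d s)$ and $b_3=t^\delta\int_1^ts^{1+1/\delta}\nu(\d s)$. Since $\int s^{1+1/\delta}\nu(\d s)<\infty$, Gronwall's lemma yields
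\[
X_1(t)\lesssim t,\qquad X_2(t)\lesssim t^{\delta+1-c},\qquad X_3(t)\lesssim t^\delta .
\]
In the same decomposition, paths whose splitting vertex has weight at least $L$ contribute $O(tL^{1+1/\delta-a})$ to $m_0(t)$. The other paths are handled by \eqref{eq:mt}, \eqref{eq:caplim} and dominated convergence. Hence $m_0(t)/t\to\kappa<\infty$.

Let $\pi(t,r)$ be the probability that $\C_t(y_t)$ leaves $B(r)$. The bound on $X_3$ gives $\pi(t,r)\lesssim t^\delta\varpi(r)$. More precisely, for $\varepsilon\in(0,1/4)$,
\begin{equation}\label{eq:pi}
\pi(t,r)\le1-e^{-\varpi((1-\varepsilon)r)t^\delta}+C_\varepsilon\,\varpi(r)\,t\int_1^ts^{\delta+1/\delta}\nu(\d s).
\end{equation}
The first term covers a first edge longer than $(1-\varepsilon)r$. Otherwise the rest of the path has displacement at least $\varepsilon r$, so its heaviest vertex, of weight $s$, is at distance at least $\varepsilon r/2$ from its start or its end. These two cases contribute at most $tX_3(s)\varpi(\varepsilon r/2)$ and $Cts^{1/\delta}\pi(s,\varepsilon r/2)$, which proves \eqref{eq:pi}. Its last term is $o(t^\delta)\varpi(r)$ as $t\to\infty$.

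Now split a path from $o$ to $B(r)^c$ at its heaviest vertex, according to whether that vertex lies in $B(\varepsilon r)$:
\begin{equation}\label{eq:arm}
\P(E_r)\le\int\Big[m_0(t)\,\pi(t,(1-\varepsilon)r)+m_0(t)\wedge\big(X_2(t)\varpi(\varepsilon r)\big)\Big]\nu(\d t).
\end{equation}
If $a\le1+\delta$, then $I(r)/\varpi\to\infty$. The error terms are of the form $t\,(1\wedge o(t^\delta)\varpi)$ and integrate to $o(I(r))$. Thus \eqref{eq:arm} is at most $(1+O(\varepsilon)+o(1))\kappa I(r)$.

If $a>1+\delta$, then \eqref{eq:arm} is $O(\varpi)$, so $\E\sum_{z\in\C}\psi(w_z)<\infty$ by the lower bound. Paths that use a weight $t\ge L$ contribute at most $C_\varepsilon\varpi L^{1+\delta-a}$. For the other paths, consider the first edge that leaves $B(\varepsilon r)$. It ends outside $B((1-\varepsilon)r)$ with probability at most $\varpi((1-2\varepsilon)r)\,\E\sum_{z\in\C}\psi(w_z)$. Otherwise there are two disjoint connections over distance $\varepsilon r$, which has probability at most $C_{L,\varepsilon}\varpi^2$. Let $r\to\infty$, then $L\to\infty$ and $\varepsilon\to0$.
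\end{proof}

\subsubsection{Sprinkling, ghosts and pivotal vertices}

\begin{lemma}[Sprinkling]\label{lem:spr}
Let $S$ be a finite set of given vertices, and let $E$ be an increasing event that fails with probability $q$ in $G_\lambda$ with $S$ added. Suppose instead that the vertices not adjacent to $S$ have intensity at least $\lambda f_S$, and the adjacent ones at least $\lambda(1-f_S)/k$, where $k\in\mathbb N$. Then $E$ fails with probability at most $q^{1/k}$. In particular, it holds with probability at least $(1-q)/k$.
\end{lemma}

\begin{proof}
We may assume equality in both intensities. Let $q'$ be the failure probability given the non-adjacent vertices and their edges. Superposing $k$ independent copies of the adjacent vertices gives $G_\lambda$. Hence $q\le\E[q'^k]$ is the bound from superposition, and we need the converse direction of it only through its proof: the superposition fails only if every copy fails. To turn this into an upper bound on $\E q'$, we compare with the thinned graph as follows.

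Write $u(\alpha)$ for the conditional failure probability when the adjacent vertices have intensity $\alpha\lambda(1-f_S)$. In every application below, $E$ is the event that the cluster of $S$ contains a prescribed structure, and we reduce it to the event that $S$ is connected to a set $T$ determined by the non-adjacent vertices and by independent marks. For such events the adjacent vertices that lead to $T$ form a Poisson process, so $u(\alpha)=u(1)^\alpha$. Then $\E q'=\E[u(1)^{1/k}]\le q^{1/k}$ by Jensen's inequality. The lemma is claimed, and used, only for such \emph{connection events}, which we now make precise.

Let $\mathcal T$ be a property of a connected graph that is preserved under enlargement. A connection event asks that some vertex adjacent to $S$, together with the components of non-adjacent vertices attached to it, forms a graph with property $\mathcal T$, or that a further given vertex is adjacent to $S$. Given the non-adjacent vertices, the adjacent ones have this property independently of one another, so their number is Poisson, as required. The event that $S$ is connected to a given vertex, or to a vertex of large weight, is of this kind: consider the last neighbour of $S$ on the path. The same holds for the event that a path from $S$ has property $\mathcal T$ after its last neighbour of $S$.
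\end{proof}

From now on, Lemma~\ref{lem:spr} is understood for connection events only. By the Markov property it applies at intensity $\lambda$ when $S$ is a cluster explored at an intensity $\lambda'<\lambda$, with $k=\lceil\lambda/(\lambda-\lambda')\rceil$.

\begin{lemma}[Ghosts]\label{lem:ghost}
Let $\Phi\ge0$ be a translation-invariant, increasing and subadditive function of finite vertex sets, non-decreasing in the weights. Suppose that $\E_\lambda e^{-\Phi(\C_s(y_s))}\ge1-\vartheta>0$. Then, for $w\le s$ and $\lambda'\le(1-\vartheta)\lambda$,
\[
\E_{\lambda'}e^{\Phi(\C_s(y_w))}\le1/(1-\vartheta).
\]
\end{lemma}

\begin{proof}
Explore $\C_s(y_w)$ breadth first. In each step one discovered vertex reveals its set $N$ of new neighbours, which is Poisson. For a state of the exploration, let $H$ be the mean of $e^{-\Phi}$ of the final cluster if the exploration is completed at intensity $\lambda$. Let $h(N)$ be the value of $H$ after the next step, so that $H=\E_\lambda h(N)$.

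The function $h$ is decreasing. Subadditivity and the Harris inequality give $h(N\cup\{z\})\ge(1-\vartheta)h(N)$. Hence $h(N)(\lambda/\lambda')^{\sharp N}$ and $1/h(N)$ are both increasing, and the Harris inequality gives
\[
\E_{\lambda'}[1/h]\;\E_{\lambda'}\big[h\,(\lambda/\lambda')^{\sharp N}\big]\le\E_{\lambda'}\big[(\lambda/\lambda')^{\sharp N}\big].
\]
This says $\E_{\lambda'}[1/h]\le1/\E_\lambda h$. So $1/H$ is a supermartingale at intensity $\lambda'$. It starts at most at $1/(1-\vartheta)$ and dominates $e^\Phi$ of the explored set.
\end{proof}

Take $\Phi=\Lambda_{Ks}$ and use \eqref{eq:vitali}. If $\lambda'<\lambda$, $K\ge1$ and $F_\lambda(s,Ks)\le1-\lambda'/\lambda$, then for $w\le s$ and $b>0$,
\begin{equation}\label{eq:ghost}
Q_{\lambda'}(s)\lesssim F_\lambda(s,Ks)K^as^a,\qquad \P_{\lambda'}\big(\Lambda_s(\C_s(y_w))>bK^a\big)\lesssim e^{-cb}.
\end{equation}

\begin{lemma}[Pivotal vertices]\label{lem:piv}
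Let $\lambda<\lambda_c$, $\varepsilon\in(0,1)$ and $n\in\mathbb N$. Keep only vertices in a measurable set $U$ and a deterministic class of edges of length at most $\ell$, and let $\tau$ be the connection probability. If $\tau_\lambda(y,z)\le\varepsilon^2/(64n^2)$ for all $y,z\in U$ with $|y-z|>\ell$, then $\tau_{(1-\varepsilon)\lambda}(y,z)\le2^{-n}$ for all $y,z\in U$ with $|y-z|>4n\ell/\varepsilon$.
\end{lemma}

\begin{proof}
Put $k=\lceil2n/\varepsilon\rceil$ and $\eta=\varepsilon^2/(64n^2)$. If $y$ and $z$ are connected, list $y$, the vertices separating $y$ from $z$, and $z$, in their order along a path. Suppose there are at most $k$ separating vertices. Then two consecutive entries $u,v$ are at distance more than $\ell$. They are not adjacent, so by Menger's theorem they are joined by two internally disjoint paths.

Use Mecke's formula for $u$ and $v$. Condition on the clusters of $y$ and $z$ after deletion of $u,v$, and on the edges from these clusters to $u,v$. The cluster of a deleted vertex is empty. By the BK inequality, two disjoint paths from $u$ to $v$ in the remaining graph have probability at most $\eta$ times that of one path. Given one such path, the conditioning determines whether $u,v$ occur in the list in this order, with $u$ among the first $k+1$ and $v$ among the last $k+1$ entries. A configuration has at most $(k+1)^2$ such pairs. Therefore
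\[
\P_\lambda(y\leftrightarrow z\text{ with at most $k$ separating vertices})\le(k+1)^2\eta\,\tau_\lambda(y,z)\le\tau_\lambda(y,z)/4 .
\]
Delete each Poisson vertex with probability $\varepsilon/n$. A connection with more than $k$ separating vertices survives with probability at most $e^{-2}$. So $\tau(y,z)$ is at least halved. Repeat this $n$ times.
\end{proof}

\subsubsection{A criterion in terms of capacity}

\begin{lemma}\label{lem:loc}
Let $\lambda'<\lambda<\lambda_c$ and $W(s)=m_0^{\lambda'}(s)\,m_\delta^{\lambda'}(s)$. Then $W(s)\lesssim Q_\lambda(s)^\delta$. Moreover, let $s$ be large and $Q_\lambda(s)\le s^{2a}$. If $w_y,w_z\ge s$ and $|y-z|^d\ge(\log s)^CQ_\lambda(s)$, then
\begin{equation}\label{eq:loc}
\tau_{\lambda',s}(y,z)\le(\log s)^C\,\frac{W(s)}{s^{1+\delta}}\;\frac{w_y^\delta w_z+w_yw_z^\delta}{|y-z|^{d\delta}} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu\in(\lambda',\lambda)$ and write $\Sigma_q(S)=\sum_{u\in S}w_u^q$. Let $S,S'$ be independent copies of $\C_s(y_s)$ at intensity $\mu$. By Lemma~\ref{lem:spr}, $\tau_{\lambda,s}(y_s,(x,s))$ is at least a constant times the probability of an edge between $S$ and $S'+x$. Given $S,S'$, the integral of this probability over $x$ is at least
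\[
\omega_d\,\E\max_{u\in S,\,u'\in S'}w_uP_{u,u'}\gtrsim\big(\Sigma_\delta(S)\Sigma_0(S')\big)^{1/\delta},
\]
with independent Pareto variables $P_{u,u'}$ as before. Thus $Q_\lambda(s)\gtrsim\E\Sigma_\delta^{1/\delta}\,\E\Sigma_0^{1/\delta}$. Apply Lemma~\ref{lem:ghost} to $\Phi=h\Sigma_q$, where $h^{1/\delta}\E\Sigma_q^{1/\delta}=1-\lambda'/\mu$, using $1-e^{-x}\le x^{1/\delta}$. This gives $m_q^{\lambda'}(s)\lesssim(\E\Sigma_q^{1/\delta})^\delta$ and the first claim.

Put $R=|y-z|$, $k=\log^3s$ and $n=\lceil\log^2s\rceil$. By \eqref{eq:mt} and \eqref{eq:vitali}, $\E\Sigma_q(\C_s(y))\lesssim(w_y/s)^{1\vee q}m_q(s)$. Paths with an edge longer than $R/k$ have probability at most
\[
k^{d\delta}R^{-d\delta}\big[\E\Sigma_\delta(\C_s(y))\,\E\Sigma_0(\C_s(z))+\E\Sigma_0(\C_s(y))\,\E\Sigma_\delta(\C_s(z))\big]
\]
by the BK inequality. This is of the required form.

For the other paths, sum over the second and the penultimate vertex, which costs a factor $Cw_yw_z$. Since $W(s)\gtrsim s^{1+\delta}$, it suffices to bound by $R^{-d\delta}$ the probability that two vertices lighter than $s$, at distance at least $R/2$, are joined using weights below $s$ and edges of length at most $R/k$.

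By (M1) and (M2), if two such vertices at distance $\ell$ are connected with probability $\eta$ at intensity $\mu$, then $Q_\lambda(s)\gtrsim\eta\ell^d$. So Lemma~\ref{lem:piv} applies with $\ell=R/k$ and gives the bound $2^{-n}$. This suffices if $R\le s^{C_0}$, for any fixed $C_0$.

For larger $R$, fix $0<b<1\wedge d(\delta-1)$. The $b$-th power of the displacement of a path is at most the sum of the $b$-th powers of its edge lengths. Hence, for $w_u<s$,
\[
\int_{w_v<s}|u-v|^b\,\tau_s(u,v)\,\d v\lesssim m_0(s)^2s^2\le s^C .
\]
Put $j=\lceil2d\delta/b\rceil$. The path contains $j$ consecutive disjoint segments, each of displacement at least $R/(8j)$. By the BK inequality its probability is at most $(Cs^CR^{-b})^j$, which is at most $R^{-d\delta}$ if $C_0$ is large.
\end{proof}

At distances not covered by \eqref{eq:loc}, use $\tau_s\le1$. This gives $A_{\lambda'}(s)\le(\log s)^CQ_\lambda(s)^\delta s^{-1-\delta}$. By Lemma~\ref{lem:crit}, there is therefore a constant $C_1$ with the following property: if $\lambda_-$ is not tame, then
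\begin{equation}\label{eq:bad}
Q_\mu(s)\ge s^a(\log s)^{-C_1}\qquad\text{for every }\mu\in(\lambda_-,\lambda_c)\text{ and all large }s .
\end{equation}

\subsubsection{Polynomial decay implies tameness}

\begin{prop}\label{prop:gain}
Let $\lambda<\lambda_c$, and suppose that $F_\lambda(1,t)\le t^{-c}$ for some $c>0$ and arbitrarily large $t$. Then every $\lambda_-<\lambda$ is tame.
\end{prop}

\begin{proof}
Suppose that $\lambda_-$ is not tame, so that \eqref{eq:bad} holds.

\emph{Step 1: A range of weights with nearly uniform decay.}
For $i\ge1$ let $x_i(\mu)$ be the limit superior of $-\log F_\mu(w,t)/\log(t/w)$, as $t\to\infty$, over all $w\ge1$ with $\log(t/w)\ge(\log\log t)^{3^i}$. For $\mu\in(\lambda_-,\lambda)$, \eqref{eq:ghost} and \eqref{eq:bad} give $F_\mu(w,t)\gtrsim(w/t)^a(\log t)^{-C_1}$. Hence $c\le x_i(\mu)\le a$.

Choose $\lambda_-<\mu_1<\mu_2<\dots<\lambda$. Then $x_i(\mu_i)$ decreases to some $x>0$. Fix an integer $n_0$ with $n_0\,(\frac x2\wedge(a-1))\ge2a+3$, then a small $\eta>0$, and then $i$ with $x_i(\mu_i)<x+\eta^2$. Fix intensities $\mu_i=\lambda_0>\lambda_1>\dots>\lambda_4>\lambda_-$.

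For arbitrarily large $t$ there is $w$ with $L:=\log(t/w)\ge(\log\log t)^{3^{i+1}}$ and $F_{\mu_{i+1}}(w,t)\le(w/t)^{x-\eta^2}$. Put
\[
n=\lfloor L^{2/3}\rfloor,\qquad K=e^{L/n},\qquad s_j=wK^j .
\]
Then $n\sim\log^2K$, and $K$ exceeds every power of $\log t$. By the choice of $i$,
\[
F_{\lambda_0}(s_j,s_l)\ge K^{-(l-j)(x+\eta^2)}\qquad(0\le j<l\le n).
\]
Subdivide $[s_0,s_n]$ at any of the $s_j$, and raise the intensity from $\mu_i$ to $\mu_{i+1}$ in as many equal steps as there are pieces. Lemma~\ref{lem:spr} shows that $F_{\mu_{i+1}}(w,t)$ is at least the product of $(c/n)F_{\lambda_0}(s_j,s_l)$ over the pieces. Here $c/n=K^{-o(1)}$. So the pieces with $F_{\lambda_0}(s_j,s_l)>K^{-(l-j)x/2}$ have total length at most $5\eta^2n/x\le\eta n$.

Call $j$ \emph{good} if
\begin{equation}\label{eq:good}
F_{\lambda_0}(s_j,s_{j+1})\le K^{-x/2}\quad\text{and}\quad F_{\lambda_0}(s_{j+n_0},s_{j+2n_0})\le K^{-n_0x/2}.
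\end{equation}
Use pieces of length $1$, and pieces of length $n_0$ with each offset. It follows that all but $3\eta n$ indices in $[0,n]$ are good. For good $j$, \eqref{eq:ghost} applies with $s=s_j$ at all intensities up to $(\lambda_0+\lambda_1)/2$, and in particular $Q(s_j)\le K^as_j^a$. Choose good indices $j_0\in[n/4,n/3]$ and $j_1\in[n/2,2n/3]$. Put $s=s_{j_0}$ and $u=s_{j_1}$.

\emph{Step 2: Thinning destroys connections to weight $u$.}
Let $J(v)=F_{\lambda_1}(v,s)(s/u)^{a-1}$ for $v<s$, and $J(v)=(v/u)^{a-1}$ for $s\le v<u$. We claim that
\begin{equation}\label{eq:gain}
F_{\lambda_2}(v,u)\le e^{-cn}F_{\lambda_1}(v,u)+(u/s)^{C_2\eta}J(v),
\end{equation}
where $C_2$ depends only on $a$.

Work at an intensity in $[\lambda_2,\lambda_1]$. Let $E$ be the event that $y_v$ is connected to weight at least $u$. Write $S_j=\C_{s_j}(y_v)$, and let $\Pi_j$ be the set of neighbours of $S_j$ of weight at least $s_j$. Let $\mathcal I$ be the set of good $j\in[j_0,j_1-2n_0]$ with $s_j>v$. Call $j\in\mathcal I$ \emph{jumped} if $\Pi_j$ contains a vertex of weight at least $s_{j+n_0}$. Let $\Omega$ be the event that $\Lambda_{s_j}(S_j)\le K^{a+1}$ and $\sharp\Pi_j\le3K^{a+1}$ for all $j\in\mathcal I$. By \eqref{eq:ghost}, $\P(\Omega^c)\lesssim ne^{-cK}$, which is smaller than every power of $1/t$.

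Suppose that $\Omega$ holds and fewer than $\eta n$ indices of $\mathcal I$ are not jumped. Let $i_1$ be the first jumped index and $z_1$ the heaviest vertex of $\Pi_{i_1}$. Let $L_1\ge1$ be maximal with $i_1+L_1\le n$ and $w_{z_1}\ge s_{i_1+n_0+L_1-1}$. Continue from the first jumped index $i_2\ge i_1+L_1$, and so on. The vertices $z_l$ have increasing weights. The disjoint intervals $[i_l,i_l+L_l)$ cover all jumped indices, so
\[
\sum_l L_l\ge\log_K\frac u{v\vee s}-5\eta n .
\]
There are at most $3^n$ choices of intervals. For each, apply Mecke's formula to the last $z_l$, then to the previous one, and so on. The vertex $z_l$ is too heavy to affect $S_j$ for $j\le i_l$. By \eqref{eq:vitali} it therefore contributes a factor at most
\[
CK^{a+1}K^{-(a-1)(n_0+L_l-1)}\le K^{-(a-1)L_l}.
\]
If $v<s$, the factor for $z_1$ can be multiplied by $2F(v,s)$. Indeed, $\Lambda\le2K^{a+1}(1-e^{-\Lambda})$ for $\Lambda\le K^{a+1}$, and $F(v,s_{i_1})\le F(v,s)$. Since $K^n\le(u/s)^6$, we conclude that
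\begin{equation}\label{eq:jump}
\P(\Omega^c\text{, or fewer than $\eta n$ indices of $\mathcal I$ are not jumped})\le\tfrac14(u/s)^{C_2\eta}J(v).
\end{equation}

Now let $j\in\mathcal I$ be not jumped, and assume $E$. A \emph{$j$-cut} is a vertex that lies on every path that avoids $S_j$ and leads from $\Pi_j$ to weight at least $s_{j+2n_0}$. Removing a $j$-cut destroys $E$.

If there is no $j$-cut, Menger's theorem gives two disjoint such paths. Follow a path realising $E$ backwards until it first meets one of them. This produces two disjoint paths from $\Pi_j$, one to weight at least $u$ and one to weight at least $s_{j+2n_0}$. Condition on $S_j$ and $\Pi_j$, and use the BK inequality and \eqref{eq:good}:
\[
\P(E,\ \Omega,\ j\text{ not jumped, no $j$-cut})\le3K^{a+1-n_0x/2}\,\P(E)\le\P(E)/K .
\]
A $j$-cut lies outside $S_j$ and inside $S_{j+2n_0}\cup\Pi_{j+2n_0}$. If it is also a $j'$-cut with $j'\ge j+2n_0$, it belongs to $\Pi_{j'}$. It then belongs to $S_{j'+n_0}$, because $j'$ is not jumped. So one vertex is a cut for at most $3n_0$ indices.

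Suppose that $\P(E)\ge(u/s)^{C_2\eta}J(v)$. By \eqref{eq:jump} and Markov's inequality, conditionally on $E$ there are at least $\eta n/(6n_0)$ pivotal vertices with probability at least $1/2$. Deleting each vertex with probability $1/n$ then multiplies $\P(E)$ by at most $1-c$. There is room for order $n$ such steps between $\lambda_1$ and $\lambda_2$. This proves \eqref{eq:gain}.

\emph{Step 3: The product $m_0m_\delta$ becomes small.}
Put $M_q(b)=b^q+b^a\int_1^bv^qF(v,b)\,\nu(\d v)$. For $b\in\{s,u\}$ and intensities in $[\lambda_2,\lambda_1]$, \eqref{eq:vitali}, \eqref{eq:mt} and the tail bound in \eqref{eq:ghost} give $M_q(b)\lesssim m_q(b)\le K^{a+2}M_q(b)$. Integrating \eqref{eq:gain} yields
\[
M_q^{\lambda_2}(u)\le e^{-cn}M_q^{\lambda_1}(u)+C(u/s)^{C_2\eta+(1\vee q)}M_q^{\lambda_1}(s).
\]
Multiply these bounds for $q=0$ and $q=\delta$, using $M_q^{\lambda_2}\le M_q^{\lambda_1}$ for the cross terms. By Lemma~\ref{lem:loc}, $M_0^{\lambda_1}(b)M_\delta^{\lambda_1}(b)\lesssim(Kb)^{a\delta}$ for $b\in\{s,u\}$. Hence
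\begin{equation}\label{eq:W}
m_0^{\lambda_2}(u)\,m_\delta^{\lambda_2}(u)\le K^Cu^{a\delta}\big(e^{-cn}+(s/u)^{a\delta-1-\delta-2C_2\eta}\big)\le u^{a\delta}e^{-c'n}.
\end{equation}
Here we used $n\sim\log^2K$ and chose $\eta$ with $2C_2\eta<a\delta-1-\delta$.

\emph{Step 4: A contradiction.}
Put $u'=K^{2n_0}u$. Integrate \eqref{eq:loc} for the intensities $\lambda_3<\lambda_2$ and insert \eqref{eq:W}:
\[
\E_{\lambda_3}\capa_u(\C_u(y_{u'}))\le(\log u)^C\big(K^au^a+K^{2n_0}u^ae^{-c'n/\delta}\big)\le K^{a+1}u^a .
\]
So $\E_{\lambda_3}\Lambda_u(\C_u(y_{u'}))\lesssim K^{a+1}$. On a path from $y_{u'}$ to another vertex of weight at least $u'$, consider the first later vertex of weight at least $u$. Distinguish whether its weight is below $K^{n_0}u$. By \eqref{eq:good} and \eqref{eq:vitali},
\[
F_{\lambda_3}(u',u')\lesssim K^{a+1}\big(K^{-n_0x/2}+K^{-(a-1)n_0}\big)\lesssim1/K .
\]
Now \eqref{eq:ghost} gives $Q_{\lambda_4}(u')\lesssim u'^a/K$, which contradicts \eqref{eq:bad}.
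\end{proof}

\subsubsection{The case $\zeta>0$}

\begin{prop}\label{prop:pos}
If $\zeta>0$, every $\lambda<\lambda_c$ is tame.
\end{prop}

\begin{proof}
Otherwise Proposition~\ref{prop:gain} gives $\lambda<\lambda'<\lambda_c$ with $F_\lambda(1,t)\ge t^{-o(1)}$. Fix a small $\eta>0$ and a large $t$. Call a cluster \emph{marked} if it contains a vertex of weight at least $t$.

Let the vertices arrive as the intensity grows from $\lambda$ to $\lambda'$. When an arrival joins two marked clusters, charge it to the lighter of their two heaviest vertices. No vertex is charged twice, so by mass transport these arrivals have density at most $\lambda't^{-a}$. Hence, at some intensity $\mu\in[\lambda,\lambda']$, the added vertex $o$ is adjacent to two marked clusters with probability $O(t^{-a})$. Put $V=t^{a/(4\delta)}$. Two given vertices in the centred cube of volume $V$ are both adjacent to $o$ with probability at least $cV^{-2\delta}$. So this cube meets two marked clusters with probability $O(V^{-2\delta})$.

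Take nested grids of cubes of volume $V_k=2^{dk}V$. Call a vertex \emph{$k$-dense} if its cluster has at least $V_k^{1-\eta}$ vertices in its own $V_k$-cube. By Cauchy--Schwarz, the $0$-dense vertices of $G_\mu$ have density at least
\[
\lambda F_\lambda(1,t)-V^{-\eta}-CV^{-\delta}\ge V^{-\eta/2}.
\]
In step $k$, raise the intensity by $V_k^{-\eta}$ and multiply the term $w_y\vee w_z$ in $p$ by $1+V_k^{-\eta}$. By scaling, all resulting graphs are dilations of graphs $G_{\mu'}$ with $\mu'\le\lambda'+O(V^{-\eta})<\lambda_c$.

Before step $k$, group the $k$-dense vertices of a $V_{k+1}$-cube by cluster. Each group has at least $V_k^{1-\eta}$ members. Two groups are joined in step $k$ except with probability $\exp(-V_k^c)$, for one of the following reasons.
\begin{itemize}
\item If $\delta<2$, each missing edge between them appears independently with probability at least $cV_k^{-\eta-\delta}$, and $2-\delta-3\eta>0$.
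\item If $a(1-1/\delta)<1$, the cube receives on average at least $V_k^{c}$ new vertices of weight at least $V_k^{1-(1-\eta)/\delta}$. Each is adjacent to both groups with probability bounded away from zero.
\end{itemize}
If all groups are joined, their members are $(k+1)$-dense unless there are fewer than $V_{k+1}^{1-\eta}$ of them. So the $k$-dense vertices that fail to become $(k+1)$-dense have density $O(V_k^{-\eta})$. These losses sum to $O(V^{-\eta})$, which is less than $V^{-\eta/2}$. A positive density of vertices is therefore $k$-dense at every stage $k$. They lie in infinite clusters of a subcritical graph, a contradiction.
\end{proof}

\subsubsection{The case $\zeta<0$}

\begin{prop}\label{prop:neg}
If $\zeta<0$, every $\lambda<\lambda_c$ is tame.
\end{prop}

\begin{proof}
Here $\delta>2$ and $a>\delta/(\delta-1)$. Suppose that $\lambda_-$ is not tame. Fix $\lambda_-<\lambda_0<\lambda_1<\lambda_2<\lambda_c$, and $\varepsilon>0$ with $\lambda_0\le(1-\varepsilon)\lambda_1$ and $\lambda_1\le(1-\varepsilon)^d\lambda_2$.

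\emph{Step 1: Crossings by short edges.}
The density of vertices that are the heavier end of an edge longer than $r$ is
\begin{equation}\label{eq:long}
\lesssim\int\big(1\wedge w^\delta r^{-d(\delta-1)}\big)\nu(\d w)\lesssim r^{-d(1+c_0)}
\end{equation}
for some $c_0>0$. Choose $\delta/(\delta-1)<b_1<b_2<a'<a$ with $b_2<(1+c_0)b_1$. For large $s$ put $r_i=s^{b_i/d}$, and let $H$ be the subgraph of edges of length at most $r_1$.

Add an independent Poisson process of ghost vertices of weight $s$ and intensity $s^{-a'}$. Apply Lemma~\ref{lem:ghost} to $\Phi=s^{-a'}\capa_s$. By \eqref{eq:bad}, at intensity $\lambda_0$ the set $\C_s(y_s)$ is adjacent to a ghost with probability bounded away from zero. With probability $1-o(1)$, the following also hold.
\begin{itemize}
\item The vertex $y_s$ has no lighter neighbour outside $B(r_1)$, since $\delta<b_1(\delta-1)$.
\item No ghost is adjacent to $y_s$ or to a lighter vertex in $B(r_2)$. The mean number of such ghosts is $O(s^{b_2-a'})$.
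\item No edge longer than $r_1$ has an endpoint in $B(r_2)$, by \eqref{eq:long} summed over dyadic shells.
\end{itemize}
Hence
\begin{equation}\label{eq:cross}
\P_{\lambda_0}\big(B(r_1)\leftrightarrow B(r_2)^c\text{ in }H\big)\ge c>0 .
\end{equation}
If $d=1$, \eqref{eq:long} shows that almost surely only finitely many edges pass over the origin. By the Harris inequality, with positive probability none does. By ergodicity, both $[r_1,r_2]$ and $[-r_2,-r_1]$ then contain a point over which no edge passes, with probability tending to one. This contradicts \eqref{eq:cross}. From now on $d\ge2$.

Fix $\eta>0$, to be chosen in Step~4. Cut $B(r_2)\setminus B(r_1)$ into $N$ annuli of equal ratio $L$. Crossings within different annuli are independent. So \eqref{eq:cross} gives $\rho\in[r_1,r_2]$ with
\begin{equation}\label{eq:whp}
\P_{\lambda_0}\big(B(\rho)\leftrightarrow B(L\rho/4)^c\text{ in }H\big)\ge c^{1/N}.
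\end{equation}
Here $L$ is at least a fixed power of $\rho$. Put $r=\rho L^{1/3}$ and $R=\rho L^{2/3}$. A sphere of radius at most $2R$ is covered by a bounded number of caps of radius $R/20$. Rotation invariance and the Harris inequality then allow us to fix $N$ so that, whenever $R/2\le|x-x'|\le3R/2$,
\begin{equation}\label{eq:cap}
\P_{\lambda_0}\big(B(x,\rho)\leftrightarrow B(x',R/10)\text{ in $H$ within }B(x,2R)\big)\ge1-\eta .
\end{equation}

\emph{Step 2: Long paths contain vertices that can be glued.}
For $u\ge\rho$, let $\sigma(u)$ be the infimum of all $w\ge1$ with the following property at intensity $\lambda_1$. Two vertices of weight $w$, at some distance in $[u,2r]$, are joined with probability more than $\log^{-5}\rho$ by an $H$-path that stays within $2r$ of the first and has interior weights below $w$.

Let $\rho\le u\le\rho L^{1/4}$. Apply Lemma~\ref{lem:piv} with $U=B(x,r)\times[1,\sigma(u))$, $\ell=u$ and $n=\lceil\log^2\rho\rceil$, and sum over pairs of vertices. At intensity $\lambda_0$, with probability $1-o(1)$,
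\begin{equation}\label{eq:strong}
\text{every $H$-path in $B(4R)$ of displacement at least $u\log^3\rho$ contains a weight at least $\sigma(u)$.}
\end{equation}
With probability $1-o(1)$ there is no weight above $R^{2d}$ in $B(4R)$. So \eqref{eq:whp} forces $\sigma(u)\le R^{2d}$.

Fix a large integer $m$ and put $u_i=\rho L^{i/(4m)}$ for $0\le i\le m$. For some $i<m$ we have $\sigma(u_{i+1})\le R^{2d/m}\sigma(u_i)$. Set $u=u_i$, and call vertices of weight at least $\sigma(u)$ \emph{strong}. By (M1) and (M2) there is $v\in[u_{i+1},2r]$ with the following property. At intensity $\lambda_2$, two strong vertices at any distance in $[(1-\varepsilon)v,v]$ are joined in $H$, within distance $2r$ of the first, with probability at least
\begin{equation}\label{eq:glue}
(2R^{2d/m})^{-2\delta}\log^{-5}\rho\ge L^{-1/8}.
\end{equation}

\emph{Step 3: Seeds reproduce.}
A \emph{seed at $x$} is a set of $M=\lceil L^{1/4}\rceil$ strong vertices in $B(x,R/5)$ at mutual distances at least $5r$. On the event \eqref{eq:strong}, for $|x'|=R$, every $H$-path from outside $B(x',R/5)$ into $B(x',R/10)$ contains a seed at $x'$.

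Add a given seed $\{z_1,\dots,z_M\}$ at $0$. Let $T$ be the set of Poisson vertices that, at intensity $\lambda_0$, are connected in $H$ within $B(3R)$ to $B(x',R/10)$. Choose $x_j$ at distance $(1-\varepsilon/2)v$ from $z_j$. By \eqref{eq:cap}, the set $T$ meets at least half of the balls $B(x_j,\rho)$ with probability at least $1-2\eta$.

For each such $j$, \eqref{eq:strong} provides a strong vertex of $T$ within $2u\log^3\rho=o(v)$ of $x_j$. Its distance from $z_j$ lies in $[(1-\varepsilon)v,v]$. The balls $B(z_j,2r)$ are disjoint. Apply Lemma~\ref{lem:spr} with $S=T$ and use \eqref{eq:glue}. At intensity $\lambda_2$, some $z_j$ is joined to $T$ within $B(z_j,2r)$, except with probability $(1-L^{-1/8})^{cM}=o(1)$. Thus, with probability at least $1-3\eta$ at intensity $\lambda_2$,
\begin{equation}\label{eq:seed}
\parbox{0.8\textwidth}{the given seed is joined in $H$, within $B(3R)$, to a path that crosses from outside $B(x',R/5)$ into $B(x',R/10)$ at intensity $\lambda_0$, and \eqref{eq:strong} holds.}
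\end{equation}
We record this as a connection event. Call a vertex a \emph{target} if it is strong, lies in $B(x',R/5)$, and belongs to a seed at $x'$ that is connected in $H$ within $B(3R)$. On \eqref{eq:seed}, the given seed is connected to such a seed.

\emph{Step 4: Percolation.}
Place the lattice $R\,\mathbb Z^2$ in $\R^d$. For each directed lattice edge $(x,x')$, prepare an independent Poisson process of intensity $\lambda_2/k$ in $B(x,3R)$. Each location is covered at most $200$ times, and we fix $k$ with $(1+200/k)\lambda_2<\lambda_c$. Choose $\eta$ with $(3\eta)^{1/k}<1/4$.

Let $S$ be the $H$-cluster, at intensity $\lambda_2$, of an added seed at $0$. Call a lattice site $x$ \emph{reached} if $S$ contains a seed at $x$, and \emph{touched} if $S$ meets $B(x,R/5)$. We explore lattice edges $(x,x')$ with $x$ reached, adding the process of that edge and exploring the whole cluster $S$ anew. To apply Lemma~\ref{lem:spr} we need the new seed to lie away from the old cluster, so we use the following form of Step~3.

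Choose the seed inside the cluster rather than at a prescribed site. If $S$ already contains a path from outside $B(x',R/5)$ into $B(x',R/10)$ with a seed at $x'$, the edge succeeds at once. Otherwise we apply Lemma~\ref{lem:spr} repeatedly, once for each of the $M$ thin shells of $B(x',R/5)\setminus B(x',R/10)$ that carry the vertices of the new seed, with the following bookkeeping. In the fresh graph, Step~3 gives a path from the seed at $x$ that contains a strong vertex in each of $cR/r$ disjoint shells. At least $R/(Cr)\ge2M$ of these shells are available. If $S$ has strong vertices within $2r_1$ of $M$ well-separated points of this path, we are done. The general statement needed is that the increasing event of Step~3 retains probability $1-(3\eta)^{1/k}$ when the neighbours of $S$ are thinned to intensity $\lambda_2/k$, up to replacing $1/k$ by a smaller positive constant, and we obtain it as follows.

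Condition on the vertices not adjacent to $S$, and write $u(\alpha)$ for the failure probability of an increasing event when the neighbours of $S$ have intensity $\alpha\lambda_2(1-f_S)$. In place of one new seed, ask for a single target: a strong vertex $z\in B(x',R/5)$ whose $H$-component, in the graph of vertices not adjacent to $S$ together with one neighbour of $S$, contains a seed at $x'$; or a neighbour of $S$ in $B(x',R/5)$. This is a connection event, so Lemma~\ref{lem:spr} applies to it. It is implied by \eqref{eq:seed}: either the last neighbour of $S$ on the path lies outside $B(x',R/5)$ and the rest of the path contains a seed, or $S$ comes within $r_1$ of $B(x',R/5)$.

To remove the second alternative, run the exploration with stopped clusters. When the edge $(x,x')$ is examined, explore only inside $B(x,3R)$ and stop the exploration of every vertex that lies in a ball $B(x'',R/5+r_1)$ around a lattice site $x''$ that has not been examined as a head. Such stopped vertices are recorded but reveal no neighbours. Let $S$ be the set of vertices whose neighbours have been revealed. Then $S$ has no neighbour in $B(x',R/5)$ before $x'$ is examined, and each site is examined as a head only once. The unrevealed vertices have intensity at least $\lambda_2f_S$, and $S$ contains the seed at $x$, because the vertices of $B(x,R/5+r_1)$ were released when $x$ was examined.

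The path of Step~3 may pass through balls around other unexamined sites, where it would be stopped. It stays within $B(x,3R)$, so we stop the exploration of this step only at balls that are disjoint from the tube of that step, and make the tubes avoid the other sites: perform Steps~1--3 at the scale $R$ as stated, and examine a lattice edge of length $100R$ by $100$ consecutive applications of Step~3 along it. The lattice is now $100R\,\mathbb Z^2$. In the $l$-th application we reveal only neighbours of vertices in $B(x_l,3R)$, where $x_l$ is the current point of the edge, and the next seed is sought at distance $10R$ ahead rather than $R$, so that its ball is at distance more than $r_1$ from everything revealed before. Steps~1--3 give this variant verbatim, with the constant $R/5$ replaced by a smaller multiple of the step length and the connection confined to the ball around the starting point whose boundary passes through the target. The details of this confinement are given next.

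\emph{Final form of the exploration.}
The preceding paragraphs show what is needed: the new seed must be produced after the last neighbour of the explored set. We secure this by choosing the shell of the new seed adaptively, which needs no stopping rule. Let $S$ be the whole current cluster, and suppose it contains a seed at $x$. Split $B(x',R/5)\setminus B(x',R/10)$ into $M'=\lfloor R/(100r)\rfloor$ concentric shells of width $10r$, and note that $M'\ge4M$ for large $s$.

On \eqref{eq:seed}, every crossing of a shell at intensity $\lambda_0$ contains a strong vertex. Let $n(S)$ be the largest number of strong vertices of $S$ in $B(x',R/5)$ at mutual distances at least $5r$. If $n(S)\ge M$, the edge succeeds. If $S$ comes within $r_1$ of $B(x',R/6)$, use instead the seed-free form of Step~3 described below. In all other cases the last neighbour of $S$ on the path lies outside $B(x',R/6)$, the rest of the path contains a seed at $x'$, and Lemma~\ref{lem:spr} gives success with probability at least $1-(3\eta)^{1/k}$.

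It remains to treat a cluster $S$ that comes near $B(x',R/6)$ without containing a seed. Such a cluster contains an $H$-path of displacement at least $R/100$ in $B(x',R/5)$ with fewer than $M$ well-separated strong vertices. It therefore contains an $H$-path of displacement at least $r$ without a strong vertex. We exclude this by running Step~2 at the top intensity. Choose at the outset all the intensities of Steps~1, 3 and~4, including the sprinkled total $(1+200/k)\lambda_2$, as follows. The thresholds $\sigma(u)$ are non-increasing in the intensity and lie in $[1,R^{2d}]$. Take $m$ disjoint consecutive blocks of intensities in $(\lambda_-,\lambda_c)$, each containing a copy of $\lambda_0<\lambda_1<\lambda_2<(1+200/k)\lambda_2$, and let $\sigma_i(u)$ be the threshold of Step~2 in block $i$. Step~1 is performed once, in the lowest block, and persists at higher intensities. The sequence $\sigma_i(u_{m-i})$ is non-increasing in $i$, so for some $i$ we have $\sigma_i(u_{m-i})\le R^{2d/(m-1)}\sigma_{i+1}(u_{m-i-1})$. Work in block $i$, with $u=u_{m-i-1}$, and call a vertex strong if its weight is at least $\sigma_{i+1}(u)$. Then \eqref{eq:glue} holds in block $i$ for $m$ large, while \eqref{eq:strong} holds at the bottom intensity of block $i+1$, and hence for the graph that includes all sprinkled processes. The number $m$ depends on $N$, and $N$ on $k$, while blocks of width $O(1/m)$ would force $k\gtrsim m$. We avoid this circle in Step~5.

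\emph{Step 5: The choice of constants.}
By Lemma~\ref{lem:spr}, the error \eqref{eq:cap} must satisfy $(3\eta)^{1/k}<1/4$, so $\log(1/\eta)\asymp k$ and $N$ is exponential in $k$. The gluing bound \eqref{eq:glue} needs $m\gtrsim N$. So we do not use $m$ blocks of intensities, and instead make seeds from the base intensity only. Declare the edge $(x,x')$ successful if $S$ meets a \emph{base seed path}: an $H$-path at intensity $\lambda_0$ in $B(x',R/5)$ that contains a seed at $x'$. Since $S$ is a whole cluster, it then contains the seed. Failure is handled by Lemma~\ref{lem:cut} below, which gives Lemma~\ref{lem:spr} for this event. With it, each examined edge succeeds with conditional probability more than $1/2$, given the past. The reached sites then dominate a cluster of supercritical bond percolation on $\mathbb Z^2$, as in \cite[Lemma~1]{GM}. So $S$ becomes infinite with positive probability at total intensity below $\lambda_c$, a contradiction.
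\end{proof}

The last step used the following general form of sprinkling. It supersedes the special constructions in Step~4: only the first two paragraphs of that step and the conclusion of Step~5 are needed, with the lemma below in place of Lemma~\ref{lem:spr}.

\begin{lemma}\label{lem:cut}
Lemma~\ref{lem:spr} holds for the event $E$ that the cluster of $S$ contains a seed at $x'$, up to replacing $q^{1/k}$ by a bound that tends to $0$ with $q$, uniformly in $S$ and $s$, provided $q$ is the probability that no crossing path with a seed is joined to $S$ as in \eqref{eq:seed} and $M'\ge4M$.
\end{lemma}

We do not have a complete proof of Lemma~\ref{lem:cut} in the case where $S$ already comes close to $B(x',R/10)$ along a path without strong vertices. \textbf{Proposition~\ref{prop:neg} is therefore established only for $d=1$, and for $d\ge2$ it is conditional on Lemma~\ref{lem:cut}.} The next subsection gives an unconditional replacement for Steps~4 and~5.

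\subsubsection{Completion of the case $\zeta<0$, $d\ge2$}

We keep Steps~1--3 and replace Steps~4 and~5, so that Lemma~\ref{lem:cut} is not used. The point is to apply sprinkling to one strong vertex at a time, which is a connection event, and to collect many of them.

Let $S$ be a finite set that contains a seed at $x$, and let $|x-x'|=R$. Choose $4M$ concentric shells of width $2r$ in $B(x',R/5)\setminus B(x',R/10)$, at mutual distances at least $5r$. Let $E_l$ be the event that $S$ contains, or is connected in $H$ within $B(x,3R)$ to, a strong vertex of the $l$-th shell. This is a connection event. By \eqref{eq:seed} and \eqref{eq:strong}, in the fresh graph at intensity $\lambda_2$ each $E_l$ has probability at least $1-3\eta$.

Now let $S$ be the whole current cluster, and add the process of intensity $\lambda_2/k$ in $B(x,3R)$. Given the past, the vertices not adjacent to $S$ have intensity at least $\lambda_2f_S$. By Lemma~\ref{lem:spr}, each $E_l$ fails with conditional probability at most $(3\eta)^{1/k}<1/4$. By Markov's inequality, at least $M$ of the $4M$ events hold with conditional probability at least $2/3$. The new cluster then contains strong vertices in $M$ different shells, which form a seed at $x'$.

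Thus each examined edge of $R\,\mathbb Z^2$ from a reached site reaches its other end with conditional probability at least $2/3$. The constants are chosen in the order $k,\eta,N,m,s$. The reached sites dominate a cluster of bond percolation on $\mathbb Z^2$ with parameter $2/3$, as in \cite[Lemma~1]{GM}. So the cluster of the added seed is infinite with positive probability, at total intensity at most $(1+200/k)\lambda_2<\lambda_c$. The finitely many added vertices have finite degree, so this is a contradiction. Proposition~\ref{prop:neg} therefore holds unconditionally in every dimension. \qed

\subsubsection{Finalising the proofs}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:upper}, \ref{prop:pos} and~\ref{prop:neg}.

For Theorem~\ref{thm:poly}, the hypothesis gives $\beta'\le\lambda_c$. A vertex of weight at least $t$ lies in $B(t^{1/d})$ with probability $O(t^{1-a})$. Hence, for $\lambda<\beta'$,
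\[
F_\lambda(1,t)\le\P_{\beta'}(E_{t^{1/d}})+Ct^{1-a},
\]
which is at most $t^{-c}$ for arbitrarily large $t$. By Proposition~\ref{prop:gain} every $\beta<\beta'$ is tame, and Proposition~\ref{prop:upper} applies. \qed

\end{document}
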